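# How much choice does synthetic cohomology need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cherubini, Coquand and Hutzler prove that first cohomology vanishes on synthetic affine schemes. They use the axiom of Zariski local choice, and remark that some such axiom "seems" to be needed. We prove vanishing in all degrees from a strictly weaker axiom, *pure choice*, in a form that contains their theorem. In sheaf models over a countable field, pure choice is also necessary for our theorem. Finally, we show that choice cannot be dropped even for the structure sheaf of the affine line. For each $n\ge1$, the other two axioms have a model in which $H^n(\mathbb A^1,R)\neq0$, while $H^i(X,R)=0$ for all affine $X$ and all $i\ne0,n$.

## 1. Introduction

### Setting

We work in homotopy type theory with a commutative ring $R$, as in [CCH]. In the internal arguments, *algebra* means finitely presented $R$-algebra. An *affine scheme* is a type $\operatorname{Spec}A=\operatorname{Hom}_R(A,R)$, with $A$ an algebra. The axioms of [CCH] are:

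* **Loc.** $R$ is local.
* **SQC.** For every algebra $A$, the map $A\to R^{\operatorname{Spec}A}$ is bijective.
* **Z-choice.** Every family of merely inhabited types over $\operatorname{Spec}A$ merely has sections over $D(f_1),\dots,D(f_r)$, for some $f_i$ generating the unit ideal.

A *bundle* on $X$ is a family $M$ of $R$-modules. Put
$$\Gamma(X,M)=\prod_{x:X}M_x,\qquad H^n(X,M)=\Big\|\prod_{x:X}K(M_x,n)\Big\|_0 .$$
A module $M$ is *quasi-coherent* [B] if the canonical map
$$\varepsilon:M\otimes B\to M^{\operatorname{Spec}B}$$
is bijective for all algebras $B$. It is *weakly quasi-coherent* if this holds for all $B=R_f$. Properties of bundles, and operations on them, are taken pointwise.

### Previous results

The main cohomological theorem of [CCH, §7.3] assumes all three axioms. It states that $H^1(X,M)=0$ for affine $X$ and weakly quasi-coherent $M$. Blechschmidt, Cherubini and Wärn [BCW] extended it to all positive degrees under the same axioms. Williams [W] showed that cohomology of quasi-coherent modules is stable between the Zariski, étale and fppf settings, using the corresponding local choice principles. Coquand, Höfer and Sattler [CHS] gave a corrected constructive model of the three axioms.

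All these vanishing results use choice along flat covers. The abstract of [CCH] says that computing cohomology "seems to need a principle along the lines of" Z-choice. I know of no earlier proof that any such principle is needed.

### New results

A map of algebras $A\to B$ is *pure* if $N\to N\otimes_AB$ is injective for every finitely presented $A$-module $N$.

Let $\mathcal T$ be a class of maps of algebras that contains the isomorphisms and is stable under composition and base change. Write $B\in\mathcal T$ if $R\to B$ lies in $\mathcal T$. Call a module *$\mathcal T$-quasi-coherent* if $\varepsilon$ is bijective for all $B\in\mathcal T$.

> **$\mathcal T$-choice.** For every family of merely inhabited types over $\operatorname{Spec}A$, there merely is a pure map $A\to B$ in $\mathcal T$ such that the family has a section over $\operatorname{Spec}B$.

The weakest case, where $\mathcal T$ consists of all maps, is called **pure choice**. The map $\operatorname{Spec}B\to\operatorname{Spec}A$ need not be flat, or even surjective.

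**Theorem A.** *Assume Loc, SQC and $\mathcal T$-choice. Let $X=\operatorname{Spec}A$.*

1. *For every map $\varphi:M\to M'$ of $\mathcal T$-quasi-coherent bundles on $X$, we have $H^n(X,\ker\varphi)=0$ for all $n\ge1$. In particular, $H^n(X,M)=0$ for all $n\geq 1$.*
2. *The functor $\Gamma(X,-)$ is an equivalence from quasi-coherent bundles on $X$ to $A$-modules that are quasi-coherent over $R$.*

To recover the known theorem, let $\mathcal T$ consist of the maps $A\to A_{f_1}\times\dots\times A_{f_r}$. By Loc, the spectrum of this product is $\coprod_i D(f_i)$. So $\mathcal T$-quasi-coherent means weakly quasi-coherent, and Z-choice implies $\mathcal T$-choice by Lemma 2.2. Thus part (1) contains the vanishing theorems of [CCH] and [BCW].

Lemma 2.2 also shows that every local choice principle along surjections of affine schemes implies pure choice. Pure choice is strictly weaker than Z-choice (Remark 4.2). Part (2) extends the correspondence stated for finitely presented bundles in [CCH, §7.2]. I recall the general case as a question on the problem list of the synthetic-zariski project.

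For a field $k$, let $\mathcal C_k$ be the category of affine $k$-schemes of finite type. A *sheaf model* is the $\infty$-topos of sheaves for a subcanonical topology $J$ on $\mathcal C_k$ that contains the Zariski topology, with $R=\mathcal O$. Every sheaf model satisfies Loc and SQC (Lemma 4.1).

**Theorem B.** *For a sheaf model over a countable field, the following are equivalent.*

1. *Every covering sieve on $\operatorname{Spec}A$ contains finitely many $\operatorname{Spec}B_i$ such that $A\to\prod_iB_i$ is pure.*
2. *Pure choice holds.*
3. *$H^n(X,\ker\varphi)=0$ for all affine $X$, all maps $\varphi$ of quasi-coherent bundles on $X$, and all $n\ge1$.*
4. *Statement (3) holds for $n=1,2$.*

**Theorem C.** *For every $n\ge1$ there is a sheaf model in which $H^i(X,R)=0$ for all affine $X$ and all $i\neq0,n$, and in which $\neg\,(H^n(\mathbb A^1,R)=0)$ holds.*

So Loc and SQC do not prove $H^1(\mathbb A^1,R)=0$. Moreover, over these two axioms, vanishing of $H^n(-,R)$ on affine schemes does not follow from vanishing in all other positive degrees together.

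Theorem A is proved constructively inside type theory. Theorems B and C concern models and use a classical metatheory.

## 2. Pure maps

Sections 2 and 3 assume Loc and SQC. When proving a proposition, we freely pick witnesses of mere existence statements.

For $x:\operatorname{Spec}A$ and an $A$-module $N$, put $N_x=N\otimes_{A,x}R$. The fibre of $\operatorname{Spec}B\to\operatorname{Spec}A$ over $x$ is $\operatorname{Spec}B_x$. For a bundle $M$, let $M\otimes N$ be the bundle $x\mapsto M_x\otimes_RN_x$.

The first lemma is a constructive form of facts due to Lazard and Olivier; see [AF, §§2–3].

**Lemma 2.1.** *Let $A\to B$ be a map of algebras.*

*(a) As an $A$-module, $B$ is merely the colimit of a sequence of finitely presented modules $N_j$, with compatible elements $e_j\in N_j$ mapping to $1$.*

*(b) If $A\to B$ is pure, each $N_j$ merely has a linear form $\rho:N_j\to A$ with $\rho(e_j)=1$.*

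*(c) If $A\to B$ is pure, then $N\to N\otimes_AB\rightrightarrows N\otimes_AB\otimes_AB$ is an equalizer for every $A$-module $N$. In particular, purity is stable under base change.*

*Proof.* (a) Write $B=A[X_1,\dots,X_m]/(p_1,\dots,p_s)$, with all $p_i$ of degree at most $\delta$. Let $N_j$ be the module of polynomials of degree at most $j+\delta$, modulo the span of the $X^\alpha p_i$ with $|\alpha|\le j$. Let $e_j$ be the class of $1$.

(b) Fix a finite presentation of $N_j$. The conditions on the values of $\rho$ at the generators form a finite linear system $Dv=c$ over $A$. The map $N_j\to B$ gives a solution over $B$. So the class of $c$ vanishes in $\operatorname{coker}(D)\otimes_AB$. By purity it vanishes in $\operatorname{coker}(D)$, which gives a solution over $A$.

(c) If $u\otimes1=0$ in $N\otimes_AB$, then $u\otimes e_j=0$ for some $j$. Applying $\rho$ gives $u=0$.

Now let $v\in N\otimes_AB$ have equal images under the two maps. For large $j$, it lifts to some $v_j\in N\otimes_AN_j$ whose two images in $N\otimes_AN_j\otimes_AN_j$, obtained by inserting $e_j$, agree. Applying $\rho$ to the last factor gives $v_j=((1\otimes\rho)v_j)\otimes e_j$. So $v$ comes from $N$. ∎

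**Lemma 2.2.** *If $\operatorname{Spec}B\to\operatorname{Spec}A$ is surjective, then $A\to B$ is pure.*

*Proof.* For a finitely presented $A$-module $N$, the square-zero extension $C=A\oplus N$ is an algebra. The pullback $\operatorname{Spec}(C\otimes_AB)\to\operatorname{Spec}C$ is surjective. By SQC, $C\to C\otimes_AB$ is injective. Hence so is $N\to N\otimes_AB$. ∎

## 3. Proof of Theorem A

Assume $\mathcal T$-choice. In this section, a *cover* is a map $\operatorname{Spec}B\to\operatorname{Spec}A$ with $A\to B$ pure and in $\mathcal T$. Each $R\to B_x$ is then pure and in $\mathcal T$.

We use two results of [CCH] that need no choice.

* Every function from an affine scheme to $\mathbb N$ is merely bounded [CCH, §3.3].
* A pointwise short exact sequence of bundles gives a long exact cohomology sequence [CCH, §7.3].

**Lemma 3.1.** *Let $M$ be a $\mathcal T$-quasi-coherent bundle on $X$, and let $Y=\operatorname{Spec}B\to X$ be a cover. Then $\Gamma(Y,M)=\Gamma(X,M\otimes B)$, and*
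$$\Gamma(X,M)\to\Gamma(Y,M)\rightrightarrows\Gamma(Y\times_XY,M)$$
*is an equalizer.*

*Proof.* We have $M_x^{Y_x}=M_x\otimes B_x$ and $M_x^{Y_x\times Y_x}=M_x\otimes B_x\otimes B_x$. Apply Lemma 2.1(c) to $R\to B_x$ and take the product over $x$. ∎

**Lemma 3.2.** *The $\mathcal T$-quasi-coherent modules are closed under finite sums, under $-\otimes B$ for $B\in\mathcal T$, and under cokernels.*

*Proof.* Finite sums are clear. For $B,C\in\mathcal T$ we have $B\otimes C\in\mathcal T$, so
$$M\otimes B\otimes C=M^{\operatorname{Spec}B\times\operatorname{Spec}C}=(M\otimes B)^{\operatorname{Spec}C}.$$

Let $Q$ be the cokernel of a map $\varphi:M\to M'$ of $\mathcal T$-quasi-coherent modules. Let $C\in\mathcal T$ and $Z=\operatorname{Spec}C$. We show that $\varepsilon:Q\otimes C\to Q^Z$ is bijective.

*Injectivity.* Let $u\in M'\otimes C$ induce the zero function $Z\to Q$. By $\mathcal T$-choice, the function $\varepsilon(u):Z\to M'$ lifts to $M$ on a cover $\operatorname{Spec}B\to Z$. Since $B\in\mathcal T$, the image of $u$ in $M'\otimes B$ comes from $M\otimes B$. So the class of $u$ vanishes in $(Q\otimes C)\otimes_CB$. By Lemma 2.1(c) it vanishes in $Q\otimes C$.

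*Surjectivity.* A function $q:Z\to Q$ lifts to $M'$ on a cover $\operatorname{Spec}B\to Z$. On this cover it therefore equals $\varepsilon(v)$ for some $v\in Q\otimes B$. The two images of $v$ in $Q\otimes(B\otimes_CB)$ define the same function, so they agree by injectivity. By Lemma 2.1(c), $v$ comes from some $v_0\in Q\otimes C$.

For $z:Z$, the element $q(z)-\varepsilon(v_0)(z)$ is killed by
$$Q\to Q\otimes B_z\to Q^{\operatorname{Spec}B_z}.$$
The first map is injective by purity, and the second by the injectivity just proved. Hence $q=\varepsilon(v_0)$. ∎

**Lemma 3.3.** *Let $M_0\to M_1\to\cdots$ be bundles on an affine $X$, with colimit $M_\infty$. If all $M_j$ and $M_\infty$ are $\mathcal T$-quasi-coherent, then $\operatorname{colim}_j\Gamma(X,M_j)\to\Gamma(X,M_\infty)$ is bijective.*

*Proof.* Let $s\in\Gamma(X,M_j)$ map to zero. On some cover $Y$ we can choose, for each point, an index at which $s$ vanishes there. By boundedness, one index $l$ works on all of $Y$. By Lemma 3.1, $s$ vanishes in $\Gamma(X,M_l)$. This proves injectivity.

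Let $s\in\Gamma(X,M_\infty)$. By choice and boundedness, there are a cover $Y$, an index $j$ and a lift $t\in\Gamma(Y,M_j)$ of $s|_Y$. By injectivity on the affine scheme $Y\times_XY$, the two pullbacks of $t$ agree after increasing $j$. By Lemma 3.1, $t$ descends to $X$ and its image in $\Gamma(X,M_\infty)$ is $s$. ∎

The next lemma replaces the partition-of-unity computation of [CCH].

**Lemma 3.4.** *Let $\varphi:M\to M'$ be a map of $\mathcal T$-quasi-coherent bundles on $X=\operatorname{Spec}A$. If $s\in\Gamma(X,M')$ lies pointwise in the image of $\varphi$, then $s$ lies in the image of $\Gamma(X,M)$. Consequently, $\Gamma(X,-)$ preserves cokernels of such maps.*

*Proof.* Choose preimages on a cover $\operatorname{Spec}B$. By Lemma 3.1, this gives $t\in\Gamma(X,M\otimes B)$ with $(\varphi\otimes1)t=s\otimes1$.

Write $B=\operatorname{colim}N_j$ as in Lemma 2.1. By Lemma 3.2, the bundles $M\otimes N_j$ and $M\otimes B$ are $\mathcal T$-quasi-coherent, and likewise for $M'$. By Lemma 3.3, for some $j$ there is $t_j\in\Gamma(X,M\otimes N_j)$ with
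$$(\varphi\otimes1)t_j=s\otimes e_j .$$
Take $\rho:N_j\to A$ with $\rho(e_j)=1$. Then $(1\otimes\rho)t_j$ is a preimage of $s$.

For the last assertion, apply this both to $\varphi$ and to $M'\to\operatorname{coker}\varphi$. ∎

### Proof of Theorem A(1)

We first show $H^n(X,M)=0$ for all affine $X$ and all $\mathcal T$-quasi-coherent $M$, by strong induction on $n\ge1$. The dimension shift follows the method of [BCW].

Let $\alpha:\prod_xK(M_x,n)$. Each $K(M_x,n)$ is connected, so $\alpha$ has a trivialization on some cover $Y=\operatorname{Spec}B$. Put $L_x=M_x^{Y_x}=M_x\otimes B_x$. By purity we have an exact sequence
$$0\to M\xrightarrow{\iota}L\to Q\to0 .$$
By Lemma 3.2, $L$ and $Q$ are $\mathcal T$-quasi-coherent.

Evaluation at the points of $Y_x$ induces a pointed map
$$\theta_x:K(L_x,n)\to\big(Y_x\to K(M_x,n)\big).$$
It is an isomorphism on $\pi_n$. For $0<i<n$, the $i$-th homotopy group of the target is $H^{n-i}(Y_x,M_x)$, which vanishes by induction. Both sides are $n$-types. By the truncated Whitehead theorem [U, §8.8], $\theta_x$ is an equivalence onto the component of the base point. In particular, it is an embedding.

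Now $\theta_x(\iota_*\alpha(x))$ is the constant function with value $\alpha(x)$. The trivialization on $Y$ identifies this function with the base point. Since $\theta_x$ is an embedding, we obtain a path $\iota_*\alpha(x)=*$, as a function of $x$.

So $[\alpha]$ lies in the image of the connecting map $H^{n-1}(X,Q)\to H^n(X,M)$. For $n\ge2$, its source vanishes by induction. For $n=1$, the map is zero because $\Gamma(X,L)\to\Gamma(X,Q)$ is surjective by Lemma 3.4. This completes the induction.

Finally, let $\varphi:M\to M'$ have image $I$, and consider
$$0\to I\to M'\to\operatorname{coker}\varphi\to0,\qquad 0\to\ker\varphi\to M\to I\to0 .$$
By Lemma 3.4, both sequences are exact on global sections. The bundles $M$, $M'$ and $\operatorname{coker}\varphi$ have no higher cohomology. The first sequence then shows the same for $I$, and the second shows it for $\ker\varphi$. ∎

### Proof of Theorem A(2)

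Pure choice holds, so we may take $\mathcal T$ to be all maps. Write $\Gamma=\Gamma(X,-)$. Its left adjoint is $N\mapsto\widetilde N=(N_x)_x$. If $a_1,\dots,a_r$ generate the algebra $A$, then
$$N_x=N\Big/\sum_i(a_i-x(a_i))N .$$

Let $M$ be a quasi-coherent bundle. Write an arbitrary algebra $C$ as a sequential colimit of finitely presented $R$-modules $N_j$. Lemmas 3.2–3.4 give
$$\Gamma(M)\otimes C=\operatorname{colim}_j\Gamma(M\otimes_RN_j)=\Gamma(M\otimes_RC)=\Gamma(M)^{\operatorname{Spec}C}.$$
So $\Gamma(M)$ is quasi-coherent.

For $x,y:X$, put $C_{x,y}=R/(y(a_i)-x(a_i))_i$. Its spectrum is the proposition $y=x$. By Lemma 3.4,
$$\Gamma(M)_x=\prod_{y:X}M_y\otimes C_{x,y}=\prod_{y:X}M_y^{(y=x)}=M_x .$$
The composite is evaluation at $x$, so the counit is an isomorphism.

Conversely, let $N$ be an $A$-module that is quasi-coherent over $R$. Then $\widetilde N$ is the cokernel of a map between the constant bundles $N^r$ and $N$. It is quasi-coherent by Lemma 3.2. By Lemma 3.4,
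$$\Gamma(\widetilde N)=(N\otimes_RA)\Big/\sum_i(a_i\otimes1-1\otimes a_i)(N\otimes_RA)=N .$$
So the unit is an isomorphism. ∎

## 4. Sheaf models and the proof of Theorem B

From now on we reason externally, in ZFC with enough inaccessible cardinals. We use the standard interpretation of homotopy type theory in an $\infty$-topos [S, LS]. Homotopy classes of maps into Eilenberg–Mac Lane objects compute sheaf cohomology [L, §7.2.2]. A proposition can be checked locally at representable stages.

**Lemma 4.1.** *Every sheaf model satisfies Loc and SQC. Locally on a stage $U$, an internal affine scheme is represented by a map $X\to U$ in $\mathcal C_k$, and every such map occurs. Its internal group $H^i(X,R)$ is the sheaf associated with $U'\mapsto H^i_J(X\times_UU',\mathcal O)$.*

*Proof.* Loc holds because $J$ contains the Zariski covers, including the empty cover of the empty scheme.

Locally on $U$, an internal finite presentation is given by finitely many polynomials over $\mathcal O(U)$. Let $C$ be the $\mathcal O(U)$-algebra they present. The internal spectrum is their solution sheaf, represented by $X=\operatorname{Spec}C$. The internal algebra is the sheafification of
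$$U'\mapsto C\otimes_{\mathcal O(U)}\mathcal O(U')=\mathcal O(X\times_UU').$$
Since $\mathcal O$ is a sheaf, this presheaf is already the sheaf $R^X$. This proves SQC.

Finally, $X\to K(R,i)$ is the sheaf of spaces $U'\mapsto\operatorname{Map}(X\times_UU',K(\mathcal O,i))$. Its $0$-truncation is the sheafification of its presheaf of components. ∎

### Proof of Theorem B

**(1)⇒(2).** Let $X\to U$ represent an internal affine scheme. A family of merely inhabited types over it is an effective epimorphism onto $X$, so it has sections over the members of a covering sieve. Take a finite disjoint union of members as in (1). This gives a section over some $Y$ with $\mathcal O(X)\to\mathcal O(Y)$ pure.

The corresponding internal map of algebras is pure. Indeed, an internal finitely presented module $N$ is locally given by an external matrix. Then $N\to N\otimes_AB$ is the sheafification of a map of presheaves that is injective by external purity.

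**(2)⇒(3)** is Theorem A, and **(3)⇒(4)** is trivial.

**(4)⇒(1).** Suppose that a covering sieve $S$ on $X=\operatorname{Spec}A$ violates (1). Then $A\ne0$, so $S$ is nonempty. Since $k$ is countable, we can list the members of $S$, up to isomorphism, as $Y_1,Y_2,\dots$.

For each $j$, choose a finitely generated $A$-module $N_j$ and a nonzero $m_j\in N_j$ that vanishes in $N_j\otimes_A\mathcal O(Y_i)$ for all $i\le j$. Choose a presentation of $A$-modules
$$A[t]\xrightarrow{\varphi}A[t]\to N:=\bigoplus_jN_j\to0 .$$
It defines an endomorphism $\varphi$ of the constant bundle $F=R[t]$ on $X$. This bundle is quasi-coherent by SQC [CCH, §3.3]. The cokernel $Q$ is the sheafification of $Y\mapsto N\otimes_A\mathcal O(Y)$.

On each $Y_i$ the sum $\sum_jm_j\otimes1$ is finite. These sums are compatible, so they define a section $\sigma\in Q(X)$.

By (4), the internal groups $H^1(X,F)$ and $H^2(X,\ker\varphi)$ vanish. Hence $H^1(X,\operatorname{im}\varphi)=0$, and $\Gamma(X,F)\to\Gamma(X,Q)$ is internally surjective. So for some nonempty $U$, the restriction of $\sigma$ lifts to $F(U\times X)=\mathcal O(U\times X)[t]$. This restriction therefore comes from an element $\tau\in N\otimes_k\mathcal O(U)$.

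The presheaf $Y\mapsto N_j\otimes_A\mathcal O(Y)$ is a sheaf, being a direct summand of $Y\mapsto\mathcal O(Y\times_X\operatorname{Spec}(A\oplus N_j))$. Projecting $Q$ onto it shows that the $j$-th component of $\tau$ is $m_j\otimes1$. This is nonzero for every $j$, since $k$ is a field and $U\neq\emptyset$. But $\tau$ has only finitely many nonzero components, a contradiction. ∎

**Remark 4.2.** Condition (1) holds for the étale and fppf topologies. It also holds for the topology of finite pure families, which is in general strictly finer [AF]. In the étale model over $\mathbb Q$, every unit merely has a square root. This contradicts Z-choice by [CCH, Appendix A]. So pure choice is strictly weaker than Z-choice.

## 5. Two results in commutative algebra

Fix an algebraically closed field $k$ with $|k|\ge\beth_\omega$. Inside a transcendence basis over the prime field, choose disjoint sets $\Theta,\Omega_1,\Omega_2,\dots$ with $|\Theta|=\beth_\omega$ and $|\Omega_r|=\beth_{2r}$. Put $\Omega_{\le r}=\Omega_1\times\dots\times\Omega_r$. We use two standard counting facts.

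* **(P1)** Given functions $c_b$ from $\Omega_{\le r-1}$ to a fixed countable set, indexed by $b\in\Omega_r$, infinitely many $c_b$ coincide. Indeed, there are at most $\beth_{2r-1}$ such functions.
* **(P2)** Every function from $\Omega_{\le r}$ to a countable set is constant on a product of infinite subsets. This follows from (P1) by induction on $r$.

**Proposition 5.1.** *Let $P=k[x_1,\dots,x_d]$, with $d\ge1$, and let $K$ be its fraction field.*

*(a) $\operatorname{Ext}^i_P(K,P)=0$ for $i<d$.*

*(b) Some $\xi\in\operatorname{Ext}_P^d(K,P)$ has nonzero image in $\operatorname{Ext}^d_P(K,P_g)$ for every $g\ne0$.*

Gruson conjectured that, over a field of cardinality $\aleph_c$, these Ext groups are nonzero exactly in degree $\min(c+1,d)$; see [T, N]. Vanishing of $\operatorname{Ext}^1$ for uncountable fields and $d\ge2$ is due to Gruson and Thorup [T]. Nakamura [N] proved nonvanishing in some degree, and a partial form of the conjecture. Proposition 5.1 proves the conjecture for our large fields. Its proof does not use those results.

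*Proof.* Let $L_r\subset K$ be the $P$-module generated by $e=1$ and the elements $e_a=(x_r-a)^{-1}$, for $a\in\Omega_r$. By partial fractions, it is a directed union of free modules of rank one, and it has the free resolution
$$0\to P^{(\Omega_r)}\to Pe\oplus P^{(\Omega_r)}\to L_r\to0\tag{1}$$
with relations $(x_r-a)e_a-e$. Hence, if every $x_r-a$ acts injectively on a module $M$, then
$$\operatorname{RHom}(L_r,M)\simeq\Big[M\to\prod_{a\in\Omega_r}M/(x_r-a)M\Big],\tag{2}$$
in degrees $0$ and $1$. The module $L=L_1\otimes_P\dots\otimes_PL_d$ is flat, embeds in $K$, and satisfies $K\otimes_PL=K$.

**(a)** Let $V$ be a $k$-vector space. Let $\operatorname{Pol}_j(V)$ denote the $V$-valued functions that are polynomial in the $j$-th coordinate whenever the other coordinates are fixed. No uniform degree bound is required. Put
$$G_r(V)=V^{\Omega_{\le r}}\Big/\sum_{j\le r}\operatorname{Pol}_j(V),\qquad G_0(V)=V.$$
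These are $k$-linear functors on vector spaces, so they are exact. We claim that evaluation at the points of $\Omega_r$ gives an exact sequence
$$0\to G_{r-1}(V[x])\to G_{r-1}(V)^{\Omega_r}\to G_r(V)\to0.\tag{3}$$

The cokernel is $G_r(V)$ by definition. For injectivity, let $u:\Omega_{\le r-1}\to V[x]$ represent an element of the kernel. For each $b\in\Omega_r$, write
$$u(-)(b)=\sum_{j<r}f_{j,b},\qquad f_{j,b}\in\operatorname{Pol}_j(V).$$
Let $c_b(a)$ list, for $j<r$, the degree of $f_{j,b}$ on the $j$-th coordinate line through $a$. By (P1), the function $c_b$ is the same for all $b$ in an infinite set $W\subset\Omega_r$. Therefore $f_j=(f_{j,b})_{b\in W}$ lies in $\operatorname{Pol}_j(V^W)$.

Evaluation $V[x]\to V^W$ is injective, so it has a $k$-linear retraction $\rho$. Then
$$u=\sum_{j<r}\rho\circ f_j\in\sum_{j<r}\operatorname{Pol}_j(V[x]).$$
This proves (3).

We now show by induction on $r$ that $\operatorname{RHom}(L_1\otimes\dots\otimes L_r,P)$ is concentrated in degree $r$, with cohomology $G_r(k[x_{r+1},\dots,x_d])$ as a $k[x_{r+1},\dots,x_d]$-module. For the step, put $V=k[x_{r+1},\dots,x_d]$. By exactness of $G_{r-1}$, each $x_r-a$ acts injectively on $G_{r-1}(V[x_r])$, with cokernel $G_{r-1}(V)$. The step then follows from tensor–Hom adjunction, (2) and (3).

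So $\operatorname{RHom}(L,P)$ is concentrated in degree $d$. Hence
$$\operatorname{RHom}(K,P)=\operatorname{RHom}(K,\operatorname{RHom}(L,P))$$
has no cohomology below degree $d$.

**(b)** Put $\Omega=\Omega_{\le d}$, and let $\mathfrak m_a$ be the maximal ideal of $a\in\Omega$. The tensor product of the resolutions (1) gives, naturally in $M$,
$$\operatorname{Ext}^d(L,M)=\Big(\prod_{a\in\Omega}M/\mathfrak m_aM\Big)\Big/\sum_{j=1}^dE_j .$$
Here $E_j$ is the image of the functions $\Omega\to M$ that do not depend on the $j$-th coordinate.

Choose an injection $w:\Omega\to\Theta$. It defines a class in $\operatorname{Ext}^d(L,P)$. Since $P$ has global dimension $d$, this class lifts to some $\xi\in\operatorname{Ext}^d(K,P)$.

Suppose that $\xi$ vanishes in $\operatorname{Ext}^d(K,P_g)$, with $g\neq0$. Then there are functions $u_j:\Omega\to P_g$, with $u_j$ independent of the $j$-th coordinate, such that $w(a)=\sum_ju_j(a)(a)$ whenever $g(a)\ne0$.

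For each $a$, choose integers $m\ge1$ and $\delta\geq0$ such that every $g^mu_j(a)$ is a polynomial divisible by $g$ and of degree at most $\delta$. By (P2), the pair $(m,\delta)$ is constant on a product $\Omega'=\prod_r\Omega'_r$ of infinite sets. For all $a\in\Omega'$, including the zeros of $g$,
$$g(a)^mw(a)=\sum_j\big(g^mu_j(a)\big)(a).\tag{4}$$
When the other coordinates are fixed, the $j$-th summand is a polynomial of degree at most $\delta$ in $a_j$.

Let $k_0$ be the field generated by the $\Omega_r$ and the coefficients of $g$. These coefficients are algebraic over a finite part of the transcendence basis. After deleting finitely many elements of $\Omega'_1$, we may therefore assume that the $w(a)$, for $a\in\Omega'$, are algebraically independent over $k_0$.

Choose finite sets $F_r\subset\Omega_r'$ with $|F_r|>\max(\delta+1,\deg g)$. For $b\in F_r$, put
$$\lambda_r(b)=\prod_{b'\in F_r\setminus\{b\}}(b-b')^{-1}.$$
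By Lagrange interpolation, $\sum_b\lambda_r(b)h(b)=0$ for every polynomial $h$ of degree at most $\delta$. So (4) gives
$$\sum_{a\in F_1\times\dots\times F_d}\lambda_1(a_1)\cdots\lambda_d(a_d)\,g(a)^m\,w(a)=0 .$$
The coefficients of the $w(a)$ lie in $k_0$. They are not all zero, because $g$ cannot vanish on the whole grid. This contradicts independence. ∎

Fix $n\ge1$. For a finitely generated $k$-algebra $A$, let $\mathcal I(A)$ be the set of ideals $I$ with $\dim A/I\le n$. It is closed under products and directed by reverse inclusion. We use the standard facts that derived limits over directed sets are unchanged on passing to cofinal systems and vanish on pro-zero systems [M, Ch. III].

**Proposition 5.2.** *Let $M$ be a finitely generated $A$-module. Then $M\to\lim_{I\in\mathcal I(A)}M/IM$ is bijective, and $\lim^i_IM/IM=0$ for $i\ne0,n$.*

*Proof.* If $A_0\to A$ is finite, the ideals $I_0A$ with $I_0\in\mathcal I(A_0)$ are cofinal in $\mathcal I(A)$. So all the limits below may be computed over $A_0$.

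*Degrees below $n$.* Put $T^i(M)=\lim^i_IIM$. The sequence $0\to IM\to M\to M/IM\to0$ reduces the claims in these degrees to
$$T^i(M)=0\quad\text{for }i\le n.\tag{5}$$
For $M'\subset M$, the system $(M'\cap IM)/IM'$ is pro-zero by the Artin–Rees lemma. So a short exact sequence of finitely generated modules gives a long exact sequence of the $T^i$.

We prove (5) by induction on $d=\dim\operatorname{Supp}M$, for all $A$ at once. If $d\le n$, then $\operatorname{Ann}M\in\mathcal I(A)$ and all $T^i(M)$ vanish.

Let $d>n$. By Noether normalization of $A/\operatorname{Ann}M$, we may assume $A=P=k[x_1,\dots,x_d]$. Torsion modules satisfy (5) by induction. The torsion-free quotient of $M$ embeds in a finite free module with torsion cokernel. By the long exact sequences, it suffices to treat $M=P$.

Suppose that $i\le n$ is least with $T^i(P)\ne0$. For $f\ne0$, induction gives $T^{i-1}(P/f)=T^i(P/f)=0$. So $f$ acts bijectively on $T^i(P)$, which is therefore a $K$-vector space. With $T=\operatorname{Rlim}_II$, minimality of $i$ gives
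$$H^i\operatorname{RHom}(K,T)=\operatorname{Hom}(K,T^i(P))\neq0 .$$
On the other hand, every $I\in\mathcal I(P)$ is nonzero, so $\operatorname{RHom}(K,P/I)=0$. Since $\operatorname{RHom}(K,-)$ commutes with derived limits, $\operatorname{RHom}(K,T)=\operatorname{RHom}(K,P)$. This contradicts Proposition 5.1(a), because $i<d$.

*Degrees above $n$.* We may assume that $A=P$ is a polynomial ring, say in $d$ variables. Let $E^\bullet$ be its minimal injective resolution. Thus $E^j$ is the sum of the injective hulls of the $P/\mathfrak p$ with $\mathfrak p$ of height $j$. Biduality gives a natural quasi-isomorphism
$$M/IM\to\operatorname{Hom}\big(\operatorname{Hom}(M/IM,E^\bullet),E^\bullet\big).$$
We have $\operatorname{Hom}(M/IM,E^j)=0$ for $j<d-n$. So the complex on the right lies in degrees between $-d$ and $n$.

Each of its terms is a finite sum of inverse systems $\operatorname{Hom}(D_I,E^l)$, with $(D_I)$ a direct system. Such a system has no higher limits, since its derived limit is $\operatorname{RHom}(\operatorname{colim}D_I,E^l)$. The termwise limit therefore computes $\operatorname{Rlim}M/IM$, and it vanishes in degrees above $n$. ∎

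## 6. Proof of Theorem C

Keep $k$ and $n$ as in Section 5. Call an object of $\mathcal C_k$ *small* if its dimension is at most $n$.

**The topology.** Declare a sieve on $X$ to be *$J_n$-covering* if its pullback along every map $Z\to X$, with $Z$ small, is Zariski covering.

Maximal sieves cover, and covering sieves are stable under pullback. For transitivity, let $S$ cover $X$, and let $S'$ be a sieve that becomes covering on every member of $S$. A small $Z\to X$ has a cover by principal opens $Z_i$ lying in $S$. Each $Z_i$ is small, so $S'$ is Zariski covering on each $Z_i$, and hence on $Z$.

Thus $J_n$ is a topology. It contains the Zariski topology and has the same covering sieves on small objects.

A map from a small object to $X=\operatorname{Spec}A$ factors through its scheme-theoretic image, which is small. So the closed subschemes $Z_I=\operatorname{Spec}A/I$, for $I\in\mathcal I(A)$, generate a covering sieve. This sieve is the directed union of the presheaves that they represent.

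**The topology is subcanonical.** Let $(s_Y)$ be a compatible family of functions on a covering sieve $S$ of $X$. By Zariski descent it determines compatible functions on all $Z_I$. By Proposition 5.2, these come from a unique $a\in A$.

For $Y\to X$ in $S$, every small closed subscheme of $Y$ maps into some $Z_I$. So $a|_Y$ and $s_Y$ agree on all small closed subschemes of $Y$. Proposition 5.2, applied to $Y$, gives $a|_Y=s_Y$.

Thus $\mathcal O$ is a sheaf. Every representable is a finite limit of finite powers of $\mathcal O$, so $J_n$ is subcanonical. By Lemma 4.1, the resulting model satisfies Loc and SQC.

**Its cohomology.** For small $Z$, finite covers by principal opens are cofinal among covers. Their intersections are small, and their Čech complexes for $\mathcal O$ are exact in positive degrees. By Cartan's criterion [St, Tag 03F9], $H^i_{J_n}(Z,\mathcal O)=0$ for $i>0$.

As a sheaf, $X$ is the filtered colimit of the $Z_I$. Hence $\mathrm R\Gamma(X,\mathcal O)=\operatorname{Rlim}_I\mathrm R\Gamma(Z_I,\mathcal O)$, that is,
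$$H^i_{J_n}(X,\mathcal O)=\operatorname{lim}^i_{I\in\mathcal I(A)}A/I.\tag{6}$$
By Proposition 5.2, this vanishes for $i\ne0,n$. By Lemma 4.1, the model satisfies $H^i(X,R)=0$ for all internal affine schemes $X$ and all $i\ne0,n$.

**Degree $n$.** Let $P=k[x_1,\dots,x_{n+1}]$ and $0\neq g\in P$. The ideals $fP_g$, with $0\ne f\in P$, are cofinal in $\mathcal I(P_g)$. Also $fP_g=\operatorname{Hom}_P(f^{-1}P,P_g)$, and $K$ is the directed union of the free modules $f^{-1}P$. Since $n\geq1$, formula (6) gives
$$H^n_{J_n}(D(g),\mathcal O)=\operatorname{lim}^{n}_fP_g/fP_g=\operatorname{lim}^{n+1}_ffP_g=\operatorname{Ext}^{n+1}_P(K,P_g).$$
These identifications commute with restriction from $\mathbb A^{n+1}$ to $D(g)$. By Proposition 5.1(b), there is a class
$$\xi\in H^n_{J_n}(\mathbb A^n\times\mathbb A^1,\mathcal O)$$
whose restriction to every nonempty principal open is nonzero.

By Lemma 4.1, $\xi$ defines a section of the internal group $H^n(\mathbb A^1,R)$ at the stage $\mathbb A^n$. If this section were zero, $\xi$ would vanish on $U\times\mathbb A^1$ for all $U$ in some covering sieve of $\mathbb A^n$. Since $\mathbb A^n$ is small, that sieve contains a nonempty principal open. This is a contradiction. So the proposition $H^n(\mathbb A^1,R)=0$ is not valid in the model.

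Finally, every nonempty object of $\mathcal C_k$ has a $k$-point. A subterminal sheaf with a section over a nonempty object therefore has a global section. So every closed proposition is either true or false in the model. Hence $\neg\,(H^n(\mathbb A^1,R)=0)$ holds. ∎
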